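\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Universal Polar-Like Codes with Subcubic Blocklength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is universal if it is reliable on every binary-input memoryless output-symmetric channel whose capacity exceeds its rate by $\epsilon$. The staircase scheme of Hassani and Urbanke is universal and has low complexity. But even with ideal component codes its length is of order $\epsilon^{-5}$, whereas information theory asks only for $\epsilon^{-2}$.

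For every $\nu\geq1$ we construct a universal code of blocklength $\epsilon^{-2}+\epsilon^{-3}/\nu$, up to a polylogarithmic factor, which is encoded in polynomial time and decoded in $2^{\nu}\,\mathrm{poly}(1/\epsilon)$ operations. Thus a quasi-polynomial decoder suffices for length $o(\epsilon^{-3})$, and a subexponential one for every exponent down to the optimal value $2$. The same code works if the channel changes arbitrarily from bit to bit, as long as the average capacity is large enough.

The construction uses the staircase itself as the polarization step. One such step preserves the mean and the fluctuations of the decoder's uncertainty so accurately that it can be iterated at a total loss which is only polylogarithmic.

Whether length $\epsilon^{-2}$ is compatible with a polynomial decoder remains open.
\end{abstract}

\section{Introduction}
Suppose that a transmitter must choose a code knowing only that the channel lies in $\text{BMS}(C)$, the set of binary-input memoryless output-symmetric (BMS) channels of capacity at least $C$. The receiver knows the channel. The uniform input is optimal for every member of this set, so its compound capacity \cite{BBT} is $C$. We call a code of rate $C-\epsilon$ {\em universal} if it is reliable on the whole set.

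How long must such a code be? For fixed $0<C<1$ and a fixed error probability below $\frac12$, the binary symmetric channel (BSC) alone forces a length of order $\epsilon^{-2}$ \cite{PPV}. If the code may be designed for the channel, this is almost attainable at low complexity. Polar codes \cite{Ari} need length $\epsilon^{-\alpha}$ with $\alpha\leq4.63$ \cite{WLVG}, and large kernels bring $\alpha$ arbitrarily close to $2$ \cite{GRY,WD}. Under successive decoding, however, polar codes are not universal \cite{HKU}.

Hassani and Urbanke \cite{HU} obtain universality by arranging polar blocks in a staircase and protecting its columns with Reed-Solomon codes. The resulting length has exponent $2\alpha+1$. This is $15$ for the bound on $\alpha$ which they use, and it would still be $5$ for $\alpha=2$. Their second scheme is universal as well, and so are the schemes in \cite{SW,ST} and spatially coupled codes \cite{KRU}, but we know of no better published bound on the length for any of these. By a recent theorem of Mergen, uncoupled LDPC ensembles can also be universal, although this requires degrees exponential in $1/\epsilon$; see \cite{KU}. For a sequence of different BMS channels which is known at both ends, Mahdavifar \cite{Mah} obtains the exponent $8.54$.

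We prove the following trade-off (Theorem~\ref{thm:main}). For any error probability $P$ and any $\nu\geq1$ there is a universal code of length
\begin{equation}\label{eq:main}
N=O\Bigl(\Bigl(\frac1{\epsilon^2}+\frac1{\nu\epsilon^3}\Bigr)\log^{12}\frac2{\epsilon P}\Bigr)
\end{equation}
which is decoded in $2^\nu(2/(\epsilon P))^{O(1)}$ operations. It is reliable on every {\em sequence} of BMS channels of average capacity at least $C$. For $\nu=\epsilon^{-\beta}$, $0\leq\beta\leq1$, the exponent is $3-\beta$. The gain over \cite{HU} is in the length and in the class of channels. The work per bit, which is polylogarithmic in \cite{HU}, is larger here.

Here is the idea. A row of our staircase consists of random parity bits of one vector. Read in order, these bits look erased up to some point and are known afterwards. We show that the number of erased bits in a column is, in distribution and up to rounding, the number of erased bits in a row divided by the shift between rows. This has two consequences. The mean uncertainty of a column depends on the channel only through its capacity, so the frozen positions can be fixed in advance. And if we turn columns into the rows of a new staircase, no constant factor is lost in the fluctuations, so the step can be repeated many times.

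Several ingredients are borrowed. The staircase comes from \cite{HU}, and random kernels are central to \cite{GRY,WD}. Our inner blocks use a random tree code and a sequential search, which go back to Wozencraft \cite{Woz}. Lemma~\ref{lem:short} takes from quantum circuit simulation the idea of approximating a vector by a short sum of stabilizer states \cite{BG}. The last step combines Ahlswede's elimination technique \cite{Ahl}, a martingale argument as in \cite{CN}, and a random interleaver as in \cite{GS}.

We need some notation and three standard facts. Logarithms are binary, $h_2$ is the binary entropy function, and $\|\cdot\|$ is the total variation distance. All implied constants are absolute. As in \cite{HU} we count real operations. These include square roots, logarithms, and drawing private random numbers at the receiver.

A random variable $K$ has {\em spread} $\sigma$ if $\E e^{\lambda(K-\E K)}\leq e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. Spreads add under arbitrary sums (by H\"older's inequality), their squares add under independent sums, and a variable in $[-b,b]$ has spread $b$.

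\begin{lemma}[Standard Estimates]\label{lem:std}
\mbox{}
\begin{itemize}
\item[(i)] If $V$ has law $Q_0$, and the distributions $Q,Q'$ are positive at $V$ almost surely, then
\[
\E\min\Bigl\{1,\Bigl|\log\frac{Q(V)}{Q'(V)}\Bigr|\Bigr\}\leq4\|Q_0-Q\|+4\|Q_0-Q'\|.
\]
\item[(ii)] For $g\geq0$, the image of a distribution $Q$ on $\F^n$ under $a$ independent uniform linear forms has expected distance at most $Q\{v:Q(v)>2^{-a-g}\}+2^{-g/2}$ from uniform.
\item[(iii)] Send $j$ independent uniform bits over independent BMS channels, and let $2^{-S}$ be the posterior probability of the input. Then
\[
\Pr\{|S-\E S|>x\}\leq2\exp(-\Omega(\min\{x^2/j,x\})).
\]
\end{itemize}
\end{lemma}

{\em Discussion:} Part (i) follows from $\min\{1,|\log x|\}\leq2|x-1|$. Part (ii) is the leftover hash lemma \cite{ILL}, applied after removing the large atoms. Part (iii) is Bernstein's inequality, since $S$ is a sum of independent terms $S_i\geq0$ with $\E2^{S_i}\leq2$.

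Throughout, $s$ is a multiple of $16$ which exceeds a large absolute constant, and $g=s/16$. In the end $s$ will be of order $\log(2/(\epsilon P))$.

\section{Base Scheme for One Vector}\label{sec:row}
We think of decoding as the recovery of a random vector from its syndrome. The decoder's belief about a vector $V\in\F^n$ is a distribution $Q$, which we call a {\em forecast}. Its {\em cost} is $k=-\log Q(V)$. In this section $Q$ has full support and $V$ really has law $Q$.

Let $G=(G(1),G(2),\dots)$ be independent uniform linear forms. The bits $U(a)=G(a)\cdot V$ form a {\em row}. Let $2^{-F(a)}$ be the $Q$-mass of the vectors consistent with the first $a$ bits, and let $Q^a$ be $Q$ conditioned on this set. The posterior of the true vector is
\[
\Pi(a)=Q^a(V)=2^{F(a)-k},
\]
which is nondecreasing in $a$. The forecast $q_a$ for bit $a$ is the law of $G(a)\cdot v$ under $Q^{a-1}$. Its cost is $F(a)-F(a-1)$.

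Define the {\em crossing point} $\kappa=\min\{a\geq0:\Pi(a)>\frac12\}$. If the row were erased up to $\kappa$ and known afterwards, then
\[
\xi(a)=F(a)-F(a-1)-\ind\{a\leq\kappa\}
\]
would vanish. So would the {\em softness} of each $q_a$, where
\[
w(q)=\min\bigl\{q(0),\,q(1),\,\tfrac12-\sqrt{q(0)q(1)}\bigr\}.
\]
The total deviation from this picture is bounded, no matter what $Q$ and $n$ are. Put $\psi(x)=x^2e^{|x|/4}$.

\begin{lemma}[A Row Is Almost an Erasure Pattern]\label{lem:row}
\[
\sum_{a\geq1}\E\bigl[w(q_a)^{3/4}+\psi(\xi(a))\bigr]=O(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $\rho(a)=1/\Pi(a)-1$. This is the mass of the surviving wrong vectors divided by $Q(V)$. Each of them survives a new form with probability $\frac12$. Hence, given $V$ and the first $a$ forms, $\rho(a+1)$ is at most $\rho(a)$ and has mean $\rho(a)/2$. It is therefore at most $\frac34\rho(a)$ with probability at least $\frac13$. So $\rho$ spends an expected time of at most $3$ in each interval $((\frac34)^{j+1},(\frac34)^j]$, $j\in\mathbb{Z}$. Since $\min\{\Pi,1-\Pi\}\leq\min\{\rho,1/\rho\}$,
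\[
\sum_{a\geq0}\E\min\{\Pi(a),1-\Pi(a)\}^{1/2}=O(1).
\]
Now condition on $p=Q^{a-1}$, so that $V$ has law $p$. It suffices to show that the $a$-th term has conditional expectation $O(\Gamma)$, where
\[
\Gamma=\sum_vp(v)\min\{p(v),1-p(v)\}^{1/2}.
\]
We use that $\psi(\log2x)=O(x^{-1/2})$ on $(0,1]$.

Assume first that $\max p\leq\frac12$. Then $\Gamma=\sum p^{3/2}\geq(\sum p^2)^{3/4}$. The bias $b=q_a(0)-q_a(1)$ satisfies $\E b^2=\sum p^2$ by Parseval's identity. As $w(q_a)\leq b^2$, we get $\E w(q_a)^{3/4}\leq\Gamma$. Further, $a\leq\kappa$, so that $\xi(a)=-\log2q_a(U(a))$. Given $G(a)$, the mean of $\psi(\xi(a))$ is $\sum_uq_a(u)\psi(\log2q_a(u))=O(b^2)$, and $\E b^2\leq\Gamma$.

Assume next that $p(v^*)=1-\theta>\frac12$. Then $\Gamma\geq\frac12\sqrt\theta$ and $w(q_a)\leq\theta$. If $V=v^*$ then $a>\kappa$ and $0\leq\xi(a)\leq2\theta$. The event $V\neq v^*$ contributes at most a constant times
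\[
\E\bigl[\ind\{V\neq v^*\}\,q_a(U(a))^{-1/2}\bigr]\leq\sqrt{2\theta},
\]
by the Cauchy-Schwarz inequality and $\E[1/q_a(U(a))]\leq2$.
\end{IEEEproof}

To work with a row, the decoder only needs the $Q$-mass of affine subspaces. These masses give $q_a$. They also reveal an atom of $Q^a$ of mass above $\frac12$, coordinate by coordinate. For product distributions of small total softness they are cheap to approximate.

\begin{lemma}[Short Representation]\label{lem:short}
Let $Q$ be a product distribution on $\F^n$ whose marginals have softness $w_1,\dots,w_n$, and let $\Lambda\geq1$. In $\Lambda n^{O(1)}$ operations we can find a distribution $Q^*$ with
\[
\|Q-Q^*\|^2\leq\Lambda^{-1/4}\prod_i\bigl(1+w_i^{3/4}\bigr)
\]
under which the mass of any affine subspace can be computed in $\Lambda^2n^{O(1)}$ operations.
\end{lemma}
\begin{IEEEproof}
The square root of the $i$-th marginal is a unit vector in $\mathbb{R}^2$. In either the standard basis or the Hadamard basis its squared coordinates are $1-w_i$ and $w_i$. In the product of these bases, $\sqrt Q=\sum_{z\in\{0,1\}^n}x_ze_z$ with
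\[
x_z^2=\prod_iw_i^{z_i}(1-w_i)^{1-z_i}.
\]
Keep the terms with $x_z^2\geq1/\Lambda$. There are at most $\Lambda$ of them. Since $w_i\leq\frac12$, their indices are closed under changing a $1$ to a $0$, so a depth-first search lists them. The discarded weight is
\[
\theta\leq\Lambda^{-1/4}\sum_z(x_z^2)^{3/4}\leq\Lambda^{-1/4}\prod_i(1+w_i^{3/4}).
\]
If nothing is kept, let $Q^*$ be uniform. Otherwise let $\chi$ be the normalized sum of the kept terms and put $Q^*=\chi^2$. Then
\[
\|Q-Q^*\|\leq\tfrac12|\sqrt Q-\chi|_2\,|\sqrt Q+\chi|_2=\sqrt\theta.
\]
Each pointwise product $e_ze_{z'}$ is a multiple of a character times the indicator of a subcube. Its sum over an affine subspace is found by Gaussian elimination.
\end{IEEEproof}

\section{The Staircase Step}
We first list the properties which one step has to reproduce.

\begin{definition}[Stream]\label{def:stream}
A {\em stream} with parameters $(n,\mu,r,d,\sigma,\delta)$ is a stationary sequence $(Q_i,V_i)_{i\in\mathbb{Z}}$ of forecasts and vectors on $\F^n$, with $Q_i\geq2^{-n-s}$ everywhere. Here $0\leq\mu\leq n$, and $r,d\geq s$ are integers with $d\mid2r$. Let $k_i=-\log Q_i(V_i)$, and let $\cF_i$ be generated by the $Q_j$, $j\leq i$, and the $V_j$, $j<i$. We require:
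\begin{itemize}
\item[(S1)] $\E\|\Pr\{V_i\in\cdot\mid\cF_i\}-Q_i\|\leq\delta$.
\item[(S2)] $\Pr\{|k_i-\mu|>r/2\}\leq\delta$.
\item[(S3)] $\Pr\{k_{i+1}<k_i-d/2\}\leq\delta$.
\item[(S4)] $k_i$ can be coupled with a variable $K$ of mean $\mu$ and spread $\sigma$ so that $\E|k_i-K|\leq\delta$.
\end{itemize}
\end{definition}

In words, the forecasts are almost exact, their costs are concentrated, and the cost does not drop quickly. To {\em hedge} a forecast means to mix in the uniform distribution with weight $2^{-s}$. This is how we will ensure the lower bound on $Q_i$.

Take a stream and put $f=\max\{0,\lceil\mu\rceil-r\}$, so that $0\leq\mu-f\leq r$. Turn each $V_i$ into a row $U_i$ using fresh forms $G_i$. We use the notation of Section~\ref{sec:row} with a subscript $i$. Only the first $f+2r$ bits of a row enter the construction. The first $f$ of them are {\em frozen}: they belong to the syndrome and the decoder knows them.

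Arrange the other $2r$ bits of all rows in a staircase, each row shifted by $d$ against its predecessor. More precisely, draw a phase $\phi$ uniformly from $\{0,\dots,d-1\}$ and put
\[
a_i(t)=f+t-di-\phi.
\]
Row $i$ {\em meets} column $t$ if $f<a_i(t)\leq f+2r$, and it then contributes the bit $U_i(a_i(t))$. Each column has $h=2r/d$ bits, which we list by row index.

Call an atom {\em heavy} if it has mass at least $1-2^{-g}$. Let $\tau_i$ be the first $a\in[f,f+2r]$ for which $Q_i^a$ has a heavy atom, and let $\tau_i=f+2r$ if there is none. The row {\em fails} if there is none or if that atom is not $V_i$. The row is {\em closed} at column $t$ if $a_i(t)>\tau_i$. The first row which is not closed is the {\em active} row $I$.

The forecast for column $t$ is a product distribution. Bits of rows before $I$ get their true value with probability one. The bit of row $I$, if this row meets the column, gets the law $q_{I,a_I(t)}$. Bits of later rows are uniform. Let $c_t$ be the cost of this forecast. As usual for successive decoding, the definition uses the true values of earlier decisions. The real decoder agrees with it until some row fails.

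Finally, take $s^2$ independent copies of the stream and its staircase. Let $V'_t$ be the concatenation of their $t$-th columns. Apply Lemma~\ref{lem:short} to the product of the $s^2$ column forecasts, with $\log\Lambda$ a large constant times $s$, and hedge. Call the result $Q'_t$. The sequence $(Q'_t,V'_t)$ is stationary because the phases are uniform.

\begin{lemma}[The Step Produces a Stream]\label{lem:step}
Call a quantity {\em negligible} if it is at most $(n+r)^{O(1)}(\delta+2^{-\Omega(s)})$.
\begin{itemize}
\item[(a)] A given row fails with negligible probability.
\item[(b)] Let $\sigma'=s\sigma/d+2s^2$ and assume $\sigma'\leq3s^3$. Then $(Q'_t,V'_t)$ is a stream with parameters
\[
\bigl(s^2h,\ s^2(\mu-f)/d,\ s^4,\ s,\ \sigma',\ \delta'\bigr),
\]
where $\delta'$ is negligible.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
All costs are at most $(n+r)^{O(1)}$. So events of negligible probability contribute negligibly to their means, and the minimum with $1$ in Lemma~\ref{lem:std}(i) can be dropped.

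{\em Step 1: Rows do not overtake each other.} By (S1) we can construct, independently of the forms and the phase, a vector $\tilde V_i$ which has law $Q_i$ given $\cF_i$ and satisfies $\Pr\{\tilde V_i\neq V_i\}\leq\delta$. Section~\ref{sec:row} applies to the row made from $\tilde V_i$. For this row,
\[
\E2^{F(a)}\leq2^a,\qquad \E[1/\Pi(a)-1\mid Q_i,\tilde V_i]\leq2^{k-a},
\]
and $Q^a$ has a wrong heavy atom with probability at most $2^{-g}$. Hence the following holds except with negligible probability. For all $a\leq f+2r$ we have $F(a)\leq a+g$ and there is no wrong heavy atom, and the true vector is heavy at $a=\lceil k\rceil+2g$.

Call row $i$ {\em good} if this holds, $\tilde V_i=V_i$, and the events in (S2) and (S3) do not occur. For a good row, $\lceil k_i\rceil+2g$ lies in $[f,f+2r]$. So the row does not fail, which proves (a). Using $F_i(\kappa_i)>k_i-1$ we also get
\begin{equation}\label{eq:good}
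k_i-g-1<\kappa_i\leq\tau_i\leq k_i+2g+1.
\end{equation}
If $f>0$ then $k_i\geq\mu-r/2\geq f+g+1$. In all cases, therefore, $\kappa_i\geq f$.

Let rows $i,\dots,j$ be good, where $j>i$. Then $k_j+(j-i)d\geq k_i+d/2$. Since $d/2\geq3g+2$, \eqref{eq:good} gives
\begin{equation}\label{eq:order}
\begin{split}
k_j&\geq\tau_i-(j-i)d+g+1,\\
\kappa_j&>\tau_i-(j-i)d.
\end{split}
\end{equation}
Thus row $i$ is closed by the column in which row $j$ crosses. Fix $t$, and let $\cG$ be the event that all rows meeting column $t$ or $t+1$ are good. Its complement has negligible probability.

{\em Step 2: The column forecast is almost exact.} Condition on $\phi$. Let $\mathcal K$ consist of all forms, the index $I$, and, on the event $I=i$, of $\cF_i$ and the bits $U_j(a)$, $a<a_j(t)$, of the rows $j\geq i$ which meet column $t$. This information determines all earlier columns and all column forecasts up to $t$. We claim that the law of column $t$ given $\mathcal K$ has negligible expected distance from its forecast. If row $I$ misses the column, the two coincide.

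Otherwise fix one of the $h$ possible values $i$ of $I$. The event $I=i$ is determined by $\cF_i$, the forms of rows up to $i$, and the first $a_i(t)-1$ bits of $U_i$. For a row $j>i$ which meets the column, let $Z_j$ be the first $a_j(t)$ bits of $U_j$. The forms $G_j$ are independent of the pair $(\cF_j,\ind\{I=i\})$. By (S1) and Lemma~\ref{lem:std}(ii), the distance from uniform of the law of $Z_j$ given $\cF_j$ and all forms, integrated over $\{I=i\}$, is at most
\[
2\delta+2^{-g/2}+\Pr\{I=i,\ k_j<a_j(t)+g\}.
\]
If $I=i$ then $a_j(t)\leq\tau_i-(j-i)d$. By \eqref{eq:order} the last event is thus disjoint from $\cG$, and the bound is negligible.

Consider the joint law of the forms, $\cF_i$, $V_i$ and the $Z_j$, restricted to $\{I=i\}$. Replace the $Z_j$ by independent uniform strings, starting with the largest $j$, and then replace $V_i$ by a sample from $Q_i$. Each replacement changes this measure negligibly. Under the resulting measure, the law of the column given $\mathcal K$ is exactly its forecast. The expected distance between the conditional laws is at most a constant times the distance between the joint measures. Summing over $i$ proves the claim.

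{\em Step 3: Property (S1).} Let $A_t$ count the rows which meet column $t$ and have $a_i(t)\leq\kappa_i$. Let $\xi_t=\xi_I(a_I(t))$, and let $w_t$ be the softness of the active bit. Both are $0$ if row $I$ misses the column. On $\cG$, rows before $I$ have crossed and cost $0$, whereas by \eqref{eq:order} rows after $I$ have not crossed and cost $1$. So
\begin{equation}\label{eq:cost}
c_t=A_t+\xi_t\qquad\text{on }\cG.
\end{equation}
As $i$ and $\phi$ vary, $a_i(t)$ takes every integer value exactly once. Hence Lemma~\ref{lem:row}, applied to the rows made from the $\tilde V_i$, yields
\begin{equation}\label{eq:soft}
\E\bigl[\ind_{\cG}\,(w_t^{3/4}+\psi(\xi_t))\bigr]=O(1/d).
\end{equation}
Both statements also hold for column $t+1$.

Only the active bit of a column can have positive softness. On the event that $\cG$ holds in all copies, the product in Lemma~\ref{lem:short} therefore integrates to at most $(1+O(1/d))^{s^2}=2^{O(s)}$. By the choice of $\Lambda$, the forecast $Q'_t$ has negligible expected distance from the product of the column forecasts. Together with Step 2 and the independence of the copies, this gives (S1) relative to the information $\mathcal K$ of all copies. By convexity it also holds relative to the smaller $\sigma$-field of Definition~\ref{def:stream}. Further, writing $k'_t=-\log Q'_t(V'_t)$, Lemma~\ref{lem:std}(i) shows that
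\begin{equation}\label{eq:sum}
\E\Bigl|k'_t-\sum_{\text{copies}}c_t\Bigr|\quad\text{is negligible.}
\end{equation}

{\em Step 4: Property (S3).} On $\cG$, counting rows which meet one of the two columns,
\[
A_{t+1}-A_t=\#\{i:a_i(t)=f\}-\#\{i:a_i(t)=\kappa_i\}.
\]
Each count has mean at most $1/d$, and on $\cG$ each is $0$ or $1$ by \eqref{eq:order}. Let $D=\ind_{\cG}(c_{t+1}-c_t)$. From \eqref{eq:cost} and \eqref{eq:soft} we get $\E\psi(D/3)=O(1/d)$. By stationarity $\E c_{t+1}=\E c_t$, so $|\E D|$ is negligible. We may assume that $s^2|\E D|\leq1$, since otherwise every probability is negligible. For $0<\lambda\leq\frac1{12}$, the inequality $e^x\leq1+x+x^2e^{|x|}$ gives
\[
\E e^{-\lambda D}\leq\exp\bigl(\lambda|\E D|+O(\lambda^2/d)\bigr).
\]
The sum of $D$ over the $s^2$ copies is thus below $-s/4$ with probability at most $\exp(1-\lambda s/4+O(\lambda^2s))$. For a small constant $\lambda$ this is $2^{-\Omega(s)}$. With \eqref{eq:sum}, we obtain (S3) for the shift $s$.

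{\em Step 5: The mean is conserved.} Charge each bit its cost in the forecast of its column. These charges do not depend on $\phi$ and are stationary in the row index. So $d\,\E c_t$ is the expected total charge of row $0$. Let $b=\max\{f,\tau_{-1}-d\}$. If rows $-h,\dots,0$ are good, then by \eqref{eq:order} row $0$ is charged $1$ at each position in $(f,b]$, is active on $(b,\tau_0]$, and is charged nothing afterwards. Its total charge is then
\[
b-f+F_0(\tau_0)-F_0(b),
\]
and $F_0(\tau_0)$ is within $2^{1-g}$ of $k_0$.

On the same event, either $b=0$ or $k_0\geq b+g$, by Step 1. Also, $b$ is determined by $\cF_0$ and $G_{-1}$. By (S1) and Lemma~\ref{lem:std}(ii), the image of $Q_0$ under the first $b$ forms of $G_0$ has negligible expected distance from uniform. By (S1), so does the law of the first $b$ bits of $U_0$ given $\cF_0$ and the forms. Lemma~\ref{lem:std}(i) now shows that $\E|F_0(b)-b|$ is negligible. Since $|\E k_0-\mu|\leq\delta$,
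\begin{equation}\label{eq:mean}
|\E c_t-(\mu-f)/d|\quad\text{is negligible.}
\end{equation}

{\em Step 6: Properties (S4) and (S2).} Condition on $\phi$. The rows which meet column $t$ do so at positions $b_1<\dots<b_h$, spaced $d$ apart, with $b_1\in(f,f+d]$. The position $b_j$ belongs to the $j$-th latest of these rows. On $\cG$, by \eqref{eq:order}, the rows counted by $A_t$ are the latest ones. So $A_t\geq j$ holds exactly when the crossing point of the $j$-th latest row is at least $b_j$. By stationarity,
\[
|\Pr\{A_t\geq j\}-\Pr\{\kappa_0\geq b_j\}|\leq\Pr\{\cG^c\}.
\]
The law of $A_t$ therefore has negligible distance from that of $\#\{j:b_j\leq\kappa_0\}$. If row $0$ is good, this count is within $2$ of $(k_0-f)/d$. By \eqref{eq:soft}, $|\xi_t|\leq s$ except with negligible probability.

So we can couple $c_t$ with a copy of the pair $(k_0,K)$ from (S4) in such a way that $c_t-(k_0-f)/d$ lies in $[-2s,2s]$ except with negligible probability. Let $\zeta$ be this difference clipped to $[-2s,2s]$, and average over $\phi$. By \eqref{eq:mean}, $|\E\zeta|$ is negligible. Hence $c_t$ has negligible $L^1$ distance from
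\[
(K-f)/d+\zeta-\E\zeta,
\]
which has mean $(\mu-f)/d$ and spread $\sigma/d+2s$. Summing $s^2$ independent copies and using \eqref{eq:sum} gives (S4). Finally, a variable of spread $3s^3$ deviates from its mean by more than $s^4/4$ with probability $2^{-\Omega(s^2)}$. This gives (S2).
\end{IEEEproof}

{\em Discussion:} For $d=s$ the recursion reads $\sigma'=\sigma+2s^2$. The coefficient of $\sigma$ is exactly one, and this is why the vectors keep a length polynomial in $s$ however often we repeat the step (up to $s$ times). It also matters that $\delta'$ is linear in $\delta$.

\section{The Scheme}
We now produce a first stream from the channel, iterate the step, and then remove the randomness.

\subsection{Inner Blocks}
Fix $H\in[0,1]$ and a BMS channel of capacity exactly $1-H$. Let $r_0\geq s$ be an integer and $\ell=\lceil r_0^2/s\rceil$. An {\em inner block} is a uniform vector $V\in\F^\ell$ which is sent over the channel. Its uncertainty fluctuates only by about $r_0$ bits, and we want to handle it in time exponential in $r_0$ rather than in $\ell$.

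Put $z(j)=\max\{0,\lceil jH\rceil-r_0\}$. For each $1\leq j\leq\ell$, freeze $z(j)-z(j-1)$ independent uniform linear forms in the first $j$ coordinates of $V$. Let $\pi$ be the posterior of $V$ given the channel outputs, and let $S_j(v)$ be minus the logarithm of the $\pi$-probability of the prefix $v_1\cdots v_j$.

The decoder grows prefixes one bit at a time. It keeps a prefix of length $j$ if it satisfies the first $z(j)$ checks and has $S_j\leq jH+r_0/4$. It gives up once it has kept more than $\ell+2^{2r_0}$ prefixes in total. The forecast $Q$ is $\pi$ conditioned on the final list, and then hedged. If the list is empty or the decoder gave up, $Q$ is uniform. The search takes $2^{2r_0}\ell^{O(1)}$ operations, and so does computing the $Q$-mass of an affine subspace.

\begin{lemma}[Inner Blocks Form a Stream]\label{lem:inner}
Let $\mu_0=\ell H-z(\ell)$, which lies in $[0,r_0]$. Independent inner blocks with independent checks form a stream with parameters $(\ell,\mu_0,r_0,2r_0,r_0,\delta_0)$, where $\delta_0=\ell^{O(1)}2^{-\Omega(s)}$.
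\end{lemma}
\begin{IEEEproof}
Call a quantity small if it is $\ell^{O(1)}2^{-\Omega(s)}$. Call the block typical if $|S_j(V)-jH|\leq r_0/4$ for all $j$. By Lemma~\ref{lem:std}(iii) it is atypical with small probability. Condition on a typical pair of input and output. A vector which first differs from $V$ at coordinate $j+1$ satisfies the first $z(j')$ checks, $j'>j$, with probability $2^{z(j)-z(j')}$.

This probability is at most $2^{r_0-(j'-j)H}$. At most $2^{(j'-j)H+r_0/2}$ prefixes of length $j'$ extend $V_1\cdots V_j$ and meet the bound on $S_{j'}$. So the expected number of wrong prefixes kept is at most $\ell^22^{3r_0/2}$. Except with small probability, the search therefore finishes with a list which contains $V$. It follows that $Q$ has small expected distance from the exact posterior $\pi^*$ given the outputs and the checks. This is (S1).

Let $\theta$ be the $\pi$-mass of the vectors which satisfy all checks. For a typical pair,
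\[
\E\bigl[2^{z(\ell)}\theta\bigr]\leq1+\sum_{j:\,z(j)>0}2^{z(j)-S_j(V)}\leq1+\ell\,2^{1-3r_0/4}.
\]
Without the conditioning, $\E\log(2^{z(\ell)}\theta)$ is thus small. This is the average divergence from uniform of the law of the check values, given the outputs and the forms. By Pinsker's inequality and Lemma~\ref{lem:std}(i), $\E\min\{1,|\log\theta+z(\ell)|\}$ is small. Since $-\log\pi^*(V)=S_\ell(V)+\log\theta$, a second use of Lemma~\ref{lem:std}(i) shows that the cost $k$ of $Q$ has small
\[
\E\min\{1,|k-\mu_0-(S_\ell(V)-\ell H)|\}.
\]
This gives (S2), and (S3) follows because $d=2r_0$. For (S4), clip $S_\ell(V)-\ell H$ to $[-r_0/4,r_0/4]$, subtract the mean of the result, and add $\mu_0$. The subtracted mean is small by the Cauchy-Schwarz inequality, as $S_\ell(V)$ has mean $\ell H$ and variance $O(\ell)$.
\end{IEEEproof}

\subsection{An Ensemble Which Is Good for Each Channel}
Let $0<\gamma<1$ be the allowed excess redundancy. Assume that $s$ is at least a large constant times $\log(2/\gamma)$ and that $s\leq r_0\leq\max\{s,1/\gamma\}$. Let $J\geq1$ be minimal with
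\begin{equation}\label{eq:J}
s^J\geq16s^3r_0/(\gamma\ell).
\end{equation}
Then $s^J\leq16s^4/\gamma$, so $J\leq s$.

Level $0$ consists of $s^{2J}$ independent streams of inner blocks. Level $j+1$ is obtained by applying the staircase step to disjoint groups of $s^2$ streams of level $j$. Level $J$ is a single stream. We turn its vectors into rows as before, but freeze all $f+2r$ bits of each. Write $\mu_j,f_j,r_j,d_j,\sigma_j,\delta_j$ for the parameters of level $j$. We have $f_0=0$ and $\sigma_j\leq3js^2\leq3s^3$ for $j\geq1$, so Lemma~\ref{lem:step} applies throughout. Note that the $\mu_j$ and $f_j$ depend on the channel only through $H$.

It remains to make the construction finite. Put $e_0=1$ and $e_j=2r_0s^{j-1}$ for $j\geq1$. Give vector $t$ of a stream of level $j$ the {\em time} $t/e_j$. A row of level $j$ precedes every column which it meets by a positive time less than $(2r_j+d_j)/e_{j+1}$. These bounds sum to at most $2+3s^2\leq\Delta$, where $\Delta=4s^2$. Let
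\[
T=\Delta\lceil2r_0/(\gamma\ell)\rceil,\qquad N=Ts^{2J}\ell.
\]
The inner blocks at times $1,\dots,T$ make up the transmitted word. All other inner blocks are {\em dummies}. Their contents are uniform and are part of the design, and the receiver simulates the channel on them. Only dummies with times in $(-2\Delta,T+\Delta]$ are ever needed.

The {\em syndrome} consists of the checks of the transmitted inner blocks and of the frozen bits of all rows with times in $(0,T+\Delta]$. It is an affine function of the transmitted word.

The decoder computes forecasts and vectors with times at most $0$ directly, since they involve only dummies. It then determines the vectors of level $J$ up to time $T+\Delta$ in order, each as the heavy atom of its row. The required forecasts are obtained recursively, as follows.

Suppose that all vectors before $V'_t$ in some stream are known. In each of the $s^2$ staircases below it, the decoder then knows the frozen bits and all columns before $t$. It takes the first undetermined row, provided that $a_i(t)>f$, and computes its forecast. If the row is closed at $t$, the decoder reads off the heavy atom (it aborts if there is none) and moves on to the next row. In this way it arrives at the active row, and so it can form $Q'_t$.

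At the end the decoder closes, from the top level down, all rows whose bits are completely known. By the choice of $\Delta$ these include all inner blocks up to time $T$.

\begin{lemma}[The Ensemble Is Good]\label{lem:ens}
The law of the design depends only on $(H,\gamma,s,r_0)$. The syndrome has at most $(H+\gamma)N$ bits, and
\[
s/\gamma^2\leq N=O\bigl(s^{12}(\gamma^{-2}+\gamma^{-3}/r_0)\bigr).
\]
On any BMS channel of capacity $1-H$, the decoder recovers a uniform word from the outputs and the syndrome in $2^{2r_0+O(s)}$ operations. Its failure probability, averaged over the design, is at most $(s/\gamma)^{O(1)}2^{-\Omega(s)}$.
\end{lemma}
\begin{IEEEproof}
Level $j$ has $N_j=s^{2(J-j)}e_j$ vectors per unit of time, and Lemma~\ref{lem:step} gives $N_{j+1}\mu_{j+1}=N_j(\mu_j-f_j)$. By telescoping and \eqref{eq:J}, the number of frozen row bits per unit of time is
\[
\sum_{j\leq J}N_jf_j+2s^4N_J\leq N_0\mu_0+\gamma N_0\ell/4.
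\]
Since $z(\ell)+\mu_0=\ell H$ and $\Delta\leq T$, the length of the syndrome is at most
\begin{multline*}
TN_0z(\ell)+(T+\Delta)(N_0\mu_0+\gamma N_0\ell/4)\\
\leq HN+\Delta N_0r_0+\gamma N/2\leq(H+\gamma)N.
\end{multline*}
As $s/2\leq r_0^2/\ell\leq s$, the choice of $J$ gives $s/\gamma^2\leq s^{2J}\ell=O(s^9/\gamma^2)$. Also $T\leq4s^2(1+2s/(\gamma r_0))$. This bounds $N$.

The first step multiplies $\delta_0+2^{-\Omega(s)}$ by $\ell^{O(1)}$. For $j\geq1$ we have $\delta_{j+1}\leq s^{O(1)}(\delta_j+2^{-\Omega(s)})$. Both $\ell$ and $s^J$ are $(s/\gamma)^{O(1)}$, so every row fails with probability at most $(s/\gamma)^{O(1)}2^{-\Omega(s)}$. The decoder visits $(s/\gamma)^{O(1)}$ rows and is correct if none of them fails. For each row it computes $(s/\gamma)^{O(1)}$ masses of affine subspaces, each in $2^{2r_0+O(s)}$ operations.
\end{IEEEproof}

{\em Discussion:} An inner block can be decided as soon as the outputs of the next $\Delta$ units of time have arrived. So the decoding delay of the ensemble is $O(s^{11}/\gamma^2)$ channel uses, even for $r_0=s$. The term $\gamma^{-3}/r_0$ in the length serves only to amortize the termination.

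\subsection{One Code for All Channels}
Lemma~\ref{lem:ens} concerns one channel at a time. We now build a fixed code. Given $C,\epsilon,P,\nu$, put $L=\log(2/(\epsilon P))$, take $s=16\lceil cL\rceil$ for a large absolute constant $c$, and let
\begin{gather*}
\gamma=\epsilon/5,\qquad H=1-C+3\gamma,\\
r_0=\max\bigl\{s,\lfloor\tfrac12\min\{\nu,1/\gamma\}\rfloor\bigr\}.
\end{gather*}
To obtain a {\em component}, draw independently a design, a uniform word $x_0\in\F^N$, and a uniform permutation. Choose, as a function of the design, a subspace of dimension $\lfloor(1-H-\gamma)N\rfloor$ along which the syndrome is constant. Translate it by $x_0$ and permute the coordinates. The code consists of
\[
M=\lceil32N\ln(2/\gamma)/P\rceil
\]
independent components. A message selects a component and a word in it.

A BMS channel is equivalent to drawing a crossover probability in $[0,\frac12]$ independently of the input, revealing it, and applying the corresponding BSC. The receiver reads the crossover probabilities $p_1,\dots,p_N$ and the hard decisions off the likelihood ratios, breaking ties at random. It can raise any $p_i$ by flipping the hard decision at random. It decodes in three stages.

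First, it rounds each $p_i$ up to a multiple of $1/(2\lceil2/\gamma^2\rceil)$. This raises $h_2(p_i)$ by at most $\gamma$. Let $\cP$ be the set of rounded sequences with $\frac1N\sum h_2(p_i)\leq H-\gamma$, so that $|\cP|\leq(2/\gamma)^{2N}$. The receiver gives up if $p\notin\cP$.

Second, it simulates a memoryless channel. Let $\Phi$ be the empirical distribution function of $p$. Let $\Phi_x$ be the distribution function which equals $\max\{\Phi-x,0\}$ on $[0,\frac12)$ and has its remaining mass at $\frac12$. The mean of $h_2$ under $\Phi_x$ is continuous in $x$, at most $H$ for $x=\gamma$, and $1$ for $x=1$. Pick $x\geq\gamma$ for which it equals $H$. The receiver draws $N$ independent samples from $\Phi_x$ and raises the $j$-th smallest $p_i$ to the $j$-th smallest sample, for every $j$. It gives up if this is impossible. Then, for each component, it undoes the permutation and runs the decoder of Lemma~\ref{lem:ens} with the syndrome of $x_0$.

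Third, it tests the results. A word {\em passes} if its likelihood is at least $2^{-HN}$, computed from $p$ and the hard decisions of the first stage. If exactly one decoder returns a word of its own component which passes, the receiver outputs the corresponding message.

\begin{theorem}[Universal Codes with Subcubic Blocklength]\label{thm:main}
Let $0<\epsilon<C\leq1$, $0<P<1$, and $\nu\geq1$. With probability at least $1-2^{-N}$ the construction gives a code with the following properties. They hold simultaneously for all sequences $W_1,\dots,W_N$ of independent BMS channels of average capacity at least $C$, and in particular for all of $\text{BMS}(C)$.
\begin{itemize}
\item The rate is at least $C-\epsilon$.
\item The blocklength is $N=O(L^{12}(\epsilon^{-2}+\epsilon^{-3}/\nu))$, where $L=\log(2/(\epsilon P))$.
\item The block error probability, averaged over the messages, is at most $P$.
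\item Construction and encoding take $(2/(\epsilon P))^{O(1)}$ operations. Decoding from the likelihood ratios takes $2^\nu(2/(\epsilon P))^{O(1)}$ operations.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
We take the claims in turn.

[Rate.] Each component already has rate at least $1-H-\gamma-1/N\geq C-5\gamma$.

[Blocklength.] Use Lemma~\ref{lem:ens} and $1/r_0\leq3/\nu+3\gamma$.

[Error probability.] Before rounding, the $h_2(p_i)$ are independent and their means average to at most $1-C$. By Hoeffding's inequality, $p\notin\cP$ has probability at most $e^{-2\gamma^2N}\leq e^{-2s}\leq P/4$. Given $p$, the channel is a product of BSCs, whatever the $W_i$ are. It thus suffices to bound the error probability by $3P/4$ for each $p\in\cP$.

Fix $p\in\cP$. By the Dvoretzky-Kiefer-Wolfowitz inequality \cite{Mas}, the empirical distribution function of the samples is everywhere within $\gamma$ of $\Phi_x$, except with probability $2e^{-2\gamma^2N}$. It vanishes where $\Phi_x$ does, so it is then at most $\Phi$ everywhere, and the second stage can be carried out.

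Consider a random component. Before the permutation, its transmitted word is uniform and independent of the design and the permutation. Because of the permutation, its decoder sees the samples in uniformly random order. Up to the exception above, it therefore sees independent uses of one BMS channel of capacity $1-H$, and Lemma~\ref{lem:ens} applies. By Lemma~\ref{lem:std}(iii), the transmitted word fails the test with probability $2^{-\Omega(\gamma^2N)}\leq2^{-\Omega(s)}$.

For a given code, suppose that a uniform word of component $m$ is sent. Let $X_m$ be the probability that this word is not returned by its decoder or does not pass. Let $Y_m$ and $Z_m$ be the probabilities that some word passes which belongs to a component of smaller and of larger index, respectively. The error probability is at most $\frac1M\sum_m(X_m+Y_m+Z_m)$.

The $X_m$ are independent, and we have just seen that $\E X_m\leq(s/\gamma)^{O(1)}2^{-\Omega(s)}$. Next, fix the components of smaller index than $m$. When we average over component $m$, the vector of hard decisions is uniform. A fixed word passes for at most $2^{HN}$ such vectors. So the conditional mean of $Y_m$ is at most
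\[
M\,2^{(1-H-\gamma)N}\,2^{HN-N}=M2^{-\gamma N}\leq M2^{-s}.
\]
The same holds for $Z_m$ with the order of the components reversed. If $c$ is large, all three bounds are at most $P/16$.

An adapted sequence of $M$ variables in $[0,1]$ with conditional means at most $P/16$ has sum above $MP/4$ with probability at most
\[
\exp\bigl((e-1)MP/16-MP/4\bigr)\leq e^{-MP/8}\leq(2/\gamma)^{-4N}.
\]
A union bound over the three sums and over $\cP$ leaves a probability of at most $3(2/\gamma)^{-2N}\leq2^{-N}$.

[Complexity.] Both $N$ and $M$ are $(2/(\epsilon P))^{O(1)}$. Generator matrices for the components are found by Gaussian elimination. The receiver runs $M$ decoders, each of which takes $2^{2r_0+O(s)}\leq2^{\nu+O(L)}$ operations.
\end{IEEEproof}

{\em Discussion:} Fix $P$. For $\nu=1$ the decoder is polynomial and the length is cubic up to logarithms. For $\nu=L^{13}$ it is quasi-polynomial and the length is $o(\epsilon^{-3})$. For $\nu=\epsilon^{-\beta}$, $0<\beta\leq1$, the length is $\epsilon^{-(3-\beta)}$ up to logarithms. At $\beta=1$ this meets the lower bound, and the sequential search in the inner blocks does nearly all the work. For $\beta<1$ the inner blocks are polynomially shorter than $\epsilon^{-2}$, and it is the staircases which close the gap to capacity.

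\section{Discussion and Open Questions}
The statement one would most like to have is a universal code of length $\epsilon^{-2}$, up to logarithms, with a polynomial decoder. Theorem~\ref{thm:main} falls short of it. Every exponent below $3$ costs us superpolynomial time, and we do not prove that this cost is necessary.

Here is a heuristic reason, and no more than that, for expecting \eqref{eq:main} to be tight for schemes of our kind. To average out the noise, about $\epsilon^{-2}$ bits must be partly decoded at any one time. A partly decoded inner block holds an amount of entropy which varies with the dispersion of the channel, by an amount of order $\sqrt\ell$. A transmitter which does not know the dispersion thus gives away about $\epsilon^{-2}/\sqrt\ell$ bits, and needs length $\epsilon^{-3}/\sqrt\ell$ to absorb them. To do better one would need inner blocks which can be processed in much less time than $2^{\sqrt\ell}$, or a different kind of decoder.

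Two further questions concern the form of the code. Our work per bit is polynomial in $1/(\epsilon P)$ even for $\nu=1$. Can the factor in front of $2^\nu$ be made polylogarithmic per bit, as in \cite{HU}, at the same length? Also, our code is drawn at random, is a union of affine spaces, and is reliable on average over the messages. It would be interesting to attain \eqref{eq:main} on $\text{BMS}(C)$ with an explicit linear code.

\end{document}
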